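\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Tau}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\dx}{\mathrm{d}x}
\newcommand{\dy}{\mathrm{d}y}
\newcommand{\dw}{\mathrm{d}w}
\newcommand{\ov}{\overline}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}

\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Interpolation Formula with Derivatives in de Branges Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of F. Gon\c{c}alves that recovers a function $F$ in the de Branges space $\H^p(E^2)$, where $E=A-iB$, from the values of $F$ and $F'$ at the zeros of $B$. Away from these zeros, $A/B$ grows more slowly than any positive power of $|z|$. H\"older's inequality and the residue theorem then show that $F/B^2$ is the sum of its principal parts. The argument treats all $p\in[1,\infty)$ at once, does not need the mean type hypothesis originally imposed for $p>2$, and applies without change to derivatives of higher order.
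\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The {\it principal part} of a meromorphic function at a point $t$ is the sum of the terms with negative exponent in its Laurent series at $t$. Let $F(z)$ be an entire function of exponential type at most $2\pi$ whose restriction to $\R$ lies in $L^p$ for some finite $p$. A theorem of J. Vaaler \cite[Theorem 9]{V} says that $\pi^2F(z)/\sin^2(\pi z)$ is the sum of its principal parts:
\begin{equation*}
\frac{\pi^2F(z)}{\sin^2(\pi z)}=\sum_{k\in\Z}\bigg\{\frac{F(k)}{(z-k)^2}+\frac{F'(k)}{z-k}\bigg\}.
\end{equation*}
This identity is a basic tool in one-sided approximation by band-limited functions.

\smallskip

In \cite[Theorem 1]{Gon}, F. Gon\c{c}alves carried the formula over to $L^p$ de Branges spaces. For $p=2$ he verifies it on a dense set, computes and estimates the inner products of the interpolating functions, and passes to the limit with a Hilbert-type inequality from \cite{CLV}. The case $p<2$ follows from an embedding. The case $p>2$ requires an extra hypothesis, and its proof uses duality, a multiplier built from Bessel functions, and a theorem of A. Baranov \cite{Bar} on the differentiation operator.

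\smallskip

Later, F. Gon\c{c}alves and F. Littmann \cite{GL} gave a second proof for $p=2$, valid for derivatives of any order. It also rests on a density statement and on estimates for inner products. They obtained some partial results for $p\neq2$, a case they describe as largely open. In \cite{GL2} they treated convergence in norm for $1<p<\infty$ when the derivative of the phase is comparable to a constant on the whole line, referring to \cite{Gon} for local convergence.

\smallskip

Here we prove the theorem by Cauchy's method for partial fraction expansions. This is a classical way to obtain sampling series for band-limited functions; see J. R. Higgins \cite{Hig} for series with derivatives. The method needs a lower bound for the function that replaces the sine. Our observation is that, in a de Branges space, the interpolation formula {\it without} derivatives already supplies a good enough bound.

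\subsection{De Branges Spaces}\label{dB}
We keep the notation of \cite{Gon}. Let $\U$ be the open upper half-plane and put $F^*(z)=\ov{F(\ov z)}$. An entire function $E(z)$ is {\it Hermite-Biehler} if $|E^*|<|E|$ in $\U$. For real $\alpha$ we write
$$
e^{i\alpha}E(z)=A_\alpha(z)-iB_\alpha(z)
$$
with $A_\alpha$ and $B_\alpha$ real entire, and we drop the index when $\alpha=0$. These functions have no zeros off the real line. A {\it phase function} is a continuous $\p:\R\to\R$ such that $e^{i\p(x)}E(x)$ is real. It is smooth, $\p'>0$, and we set
$$
\Tau(\alpha)=\{t\in\R:\p(t)\in\alpha+\pi\Z\},\qquad \Tau=\Tau(0).
$$
If $E$ has no real zeros, then $\Tau(\alpha)$ is the zero set of $B_\alpha$ and these zeros are simple.

\smallskip

A function $f$ analytic in $\U$ has {\it bounded type} if it is a quotient of two bounded analytic functions, and its {\it mean type} is then $v(f)=\limsup_{y\to\infty}y^{-1}\log|f(iy)|$. For $p\in[1,\infty)$, the {\it de Branges space} $\H^p(E)$ consists of the entire functions $F$ for which $F/E$ and $F^*/E$ have bounded type and non-positive mean type, and
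$$
\|F\|_{E,p}=\|F/E\|_{L^p(\R)}<\infty.
$$
We omit $p$ when $p=2$. Replacing $E$ by $e^{i\alpha}E$ changes none of the spaces $\H^p(E^n)$ or their norms, and turns $A,B,\p$ into $A_\alpha,B_\alpha,\p-\alpha$. Also, $|A/E|\le1$ and $|B/E|\leq 1$ in $\U$, so
\begin{equation}\label{mult}
\text{multiplication by $A$ or by $B$ is a contraction from $\H(E)$ into $\H(E^2)$.}
\end{equation}

We use three textbook facts about these spaces, and nothing else. In (II) and (III) we assume that $E$ has no real zeros.

\smallskip

\noindent (I) {\it The reproducing kernel} \cite[Theorem 19 and Problem 48]{B}. The space $\H(E)$ is a non-zero Hilbert space with reproducing kernel
\begin{equation}\label{kernel}
K(w,z)=\frac{B(z)A(\ov w)-A(z)B(\ov w)}{\pi(z-\ov w)},\qquad\text{and}\qquad \pi K(x,x)=\p'(x)|E(x)|^2\quad(x\in\R).
\end{equation}
In particular, convergence in norm implies locally uniform convergence. If $B(t)=0\neq E(t)$, then $B(z)/(z-t)=\pi K(t,z)/A(t)$, and therefore
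\begin{equation}\label{node}
B'(t)=\p'(t)A(t),\qquad \bigg\|\frac{B(z)}{z-t}\bigg\|_E^2=\pi\p'(t).
\end{equation}

\noindent (II) {\it Interpolation without derivatives} \cite[Theorem 22]{B}. The functions $B(z)/(z-t)$, $t\in\Tau$, are orthogonal in $\H(E)$. If $B\notin\H(E)$ they form a basis, so that
\begin{equation}\label{lagrange}
\frac{H(z)}{B(z)}=\sum_{t\in\Tau}\frac{H(t)}{B'(t)(z-t)}\qquad(H\in\H(E),\ z\notin\Tau).
\end{equation}

\noindent (III) {\it Means on horizontal lines.} If $F\in\H^p(E)$, then
\begin{equation}\label{hardy}
\int_\R\bigg|\frac{F(x+iy)}{E(x+iy)}\bigg|^p\dx\leq\|F\|_{E,p}^p\qquad(y\geq0).
\end{equation}
Indeed, by Nevanlinna's factorization, $\log|F/E|$ is at most the Poisson integral of its boundary values \cite[Theorem 9 and Problem 27]{B}. By Jensen's inequality the same is true of $|F/E|^p$, and we integrate in $x$.

\subsection{Main Results}
We say that $\H(E^2)$ is {\it closed under differentiation} if it contains the derivative of each of its elements. The following is the theorem of Gon\c{c}alves, except that \cite[Theorem 1]{Gon} also assumes $v(E^*/E)<0$ when $p>2$.

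\begin{theorem}\label{main}
Let $E(z)$ be a Hermite-Biehler function and let $\alpha\in\R$. Assume that $\H(E^2)$ is closed under differentiation, that $A_\alpha B_\alpha\notin\H(E^2)$, and that $\p'\geq\delta$ on $\Tau(\alpha)$ for some $\delta>0$. Then for every $p\in[1,\infty)$ and every $F\in\H^p(E^2)$,
\begin{equation}\label{formula}
F(z)=B_\alpha(z)^2\sum_{t\in\Tau(\alpha)}\bigg\{\frac{F(t)}{B_\alpha'(t)^2(z-t)^2}+
\frac{F'(t)B_\alpha'(t)-F(t)B_\alpha''(t)}{B_\alpha'(t)^3(z-t)}\bigg\}.
\end{equation}
The convergence is absolute and uniform on compact subsets of $\C$.
\end{theorem}

As usual, the factor $B_\alpha(z)^2$ is multiplied into each term, which makes the terms entire. Closure under differentiation serves only to show that $E$ has no real zeros and that the nodes are {\it separated}, meaning that their mutual distances have a positive lower bound. The exponent $2$ plays no role after that, so we deduce Theorem \ref{main} from the following statement.

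\begin{theorem}\label{general}
Let $E(z)$ be a Hermite-Biehler function without real zeros. Assume that $B\notin\H(E)$, that $\Tau$ is separated, and that $\p'\geq\delta$ on $\Tau$ for some $\delta>0$. Let $n\geq1$ be an integer, $p\in[1,\infty)$ and $F\in\H^p(E^n)$. If $P_t(z)$ denotes the principal part of $F(z)/B(z)^n$ at $t$, then
$$
F(z)=\sum_{t\in\Tau}B(z)^nP_t(z),
$$
and the convergence is absolute and uniform on compact subsets of $\C$.
\end{theorem}

For $p=2$ the proofs in \cite{Gon,GL} also yield convergence in norm and a sampling inequality. These are not part of Theorem \ref{main}, but they follow from it quickly.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{main}, for every $F\in\H(E^2)$ the series \eqref{formula} converges in the norm of $\H(E^2)$, and
$$
\|F\|_{E^2}^2\simeq\sum_{t\in\Tau(\alpha)}\frac{|F(t)|^2+|F'(t)|^2}{|E(t)|^4}.
$$
\end{corollary}

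\subsection{Organization of the Paper}
Section \ref{proofs} contains the complete proofs of Theorems \ref{main} and \ref{general}. In Section \ref{app} we apply Theorem \ref{main} to prove Corollary \ref{cor}.

\subsection{Notation Remark}
We write $X\ll X'$ if $X\leq CX'$ with a constant $C$ that depends at most on $E$, $\alpha$, $n$, $p$ and on any parameter shown as a subscript. We write $X\simeq X'$ if $X\ll X'\ll X$.

\section{Interpolation Formulas by Residues}\label{proofs}

The proof of Theorem \ref{main} has three parts.
\begin{enumerate}
\item Closure under differentiation separates the nodes.
\item Away from the nodes, $E/B$ grows more slowly than any positive power. Thus $F/B^n$ is almost as small there as $F/E^n$.
\item Cut a horizontal strip into rectangles containing at most one node each, apply the residue theorem to each rectangle, and let the strip widen.
\end{enumerate}

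\subsection{Preliminary Results}
The first lemma and its proof are known \cite[Proposition 6]{Gon}, \cite[Proposition 6]{GL}; the argument about real zeros is due to Baranov \cite{Bar}. We give the proof in full.

\begin{lemma}\label{separation}
If $\H(E^2)$ is closed under differentiation, then $E$ has no real zeros, $\p'$ is bounded on $\R$, and $\Tau$ is separated.
\end{lemma}

\begin{proof}
At a real zero of $E$ every element of $\H(E^2)$ would vanish, and hence so would all its derivatives. This is impossible, since $\H(E^2)\neq\{0\}$.

By the closed graph theorem, differentiation on $\H(E^2)$ has a finite norm $D$. Fix $x\in\R$. Multiplying $E$ by a unimodular constant, we may assume that $B(x)=0$. By \eqref{mult} and \eqref{node}, the function $Q(z)=B(z)^2/(z-x)$ lies in $\H(E^2)$, with $\|Q\|^2_{E^2}\leq\pi\p'(x)$ and $Q'(x)=\p'(x)^2|E(x)|^2$. Since $E^2$ has phase $2\p$, the kernel $K_2$ of $\H(E^2)$ satisfies $\pi K_2(x,x)=2\p'(x)|E(x)|^4$. Hence
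$$
\p'(x)^4|E(x)|^4=|Q'(x)|^2\leq D^2\|Q\|_{E^2}^2K_2(x,x)\leq 2D^2\p'(x)^2|E(x)|^4.
$$
Thus $\p'\leq\sqrt2D$ on $\R$, and distinct points of $\Tau$ are at least $\pi/(\sqrt2D)$ apart.
\end{proof}

When $\Tau$ is separated, we fix $r>0$ such that its points are at least $3r$ apart, and we put
$$
\Omega=\{w\in\C:|w-t|\geq r\ \text{ for all }t\in\Tau\}.
$$

\begin{lemma}\label{growth}
Let $E(z)$ be as in Theorem \ref{general} and let $0<\ep<1$. Then
$$
|E(w)/B(w)|\ll_\ep(1+|w|)^\ep\qquad(w\in\Omega).
$$
\end{lemma}

\begin{proof}
Since $E/B=A/B-i$, it suffices to bound $A/B$. Apply \eqref{lagrange} to
$$
H(z)=-\pi K(-i,z)=\frac{A(z)B(i)-B(z)A(i)}{z-i}.
$$
In view of \eqref{node}, this gives the classical expansion
\begin{equation}\label{cot}
\frac{A(w)}{B(w)}=\frac{A(i)}{B(i)}+\sum_{t\in\Tau}\frac{1}{\p'(t)}\,\frac{w-i}{(w-t)(t-i)}.
\end{equation}
Let $a\leq b$ be the two numbers $|w-t|$ and $|t-i|$. Then $|w-i|\leq 2b$, so
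$$
\frac{|w-i|}{ab}\leq\frac{|w-i|^\ep(2b)^{1-\ep}}{ab}\leq\frac{2|w-i|^\ep}{a^{1+\ep}}.
$$
The modulus of the sum in \eqref{cot} is therefore at most
$$
\frac{2|w-i|^\ep}{\delta}\sum_{t\in\Tau}\bigg\{\frac1{|w-t|^{1+\ep}}+\frac1{|t-i|^{1+\ep}}\bigg\}.
$$
The last sum is bounded on $\Omega$. Indeed, the $j$-th point of $\Tau$ on either side of $\re w$ is at distance at least $jr$ from $w$, and $\sum_t|t-i|^{-1-\ep}$ converges by separation.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
Put $G=F/B^n$. Let $g(w)=|G(w)|/(1+|w|)$ for $w\in\Omega$, and $g(w)=0$ otherwise.

\smallskip

\noindent{\it Step 1. Horizontal lines.} We claim that
\begin{equation}\label{lines}
I(y):=\int_\R g(x+iy)\,\dx\ll\|F\|_{E^n,p}\,(1+|y|)^{-\frac1{2p}}\qquad(y\in\R).
\end{equation}
Replacing $F$ by $F^*$ changes $g(w)$ into $g(\ov w)$, so we may assume that $y\geq0$. Lemma \ref{growth} with $\ep=1/(2np)$ gives
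$$
g(x+iy)\ll\bigg|\frac{F(x+iy)}{E(x+iy)^n}\bigg|\,(1+y+|x|)^{-1+\frac1{2p}}.
$$
By \eqref{hardy} for $E^n$, the first factor has $L^p(\dx)$-norm at most $\|F\|_{E^n,p}$. If $q\in(1,\infty]$ is conjugate to $p$, the exponent in the second factor equals $-\frac1q-\frac1{2p}$, so its $L^q(\dx)$-norm is a finite constant times $(1+y)^{-1/(2p)}$. H\"older's inequality proves \eqref{lines}.

\smallskip

\noindent{\it Step 2. Convergence of the series.} Adding points if necessary, extend $\Tau$ to a sequence $(t_k)_{k\in\Z}$ with $t_{k+1}-t_k\geq3r$. At an added point the principal part $P_{t_k}$ is zero. The vertical strips $t_k+r\leq\re w\leq t_k+2r$ are disjoint and lie in $\Omega$.

Fix $Y\geq r$. Choose $x_k\in[t_k+r,t_k+2r]$ at which the function $x\mapsto\int_{-Y}^Yg(x+iy)\,\dy$ does not exceed its mean over that interval. The rectangles
$$
R_k=\{x+iy: x_{k-1}\leq x\leq x_k,\ |y|\leq Y\}
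$$
tile the strip $|\im w|\leq Y$. Their boundaries lie in $\Omega$, and by \eqref{lines},
\begin{equation}\label{total}
\sum_{k\in\Z}\int_{\partial R_k}g(w)\,|\dw|\leq I(Y)+I(-Y)+\frac2r\int_{-Y}^YI(y)\,\dy<\infty.
\end{equation}
The only possible pole of $G$ in $R_k$ is $t_k$. Expanding $1/(z-w)$ in powers of $w-t_k$ shows that the residue of $G(w)/(z-w)$ at $w=t_k$ is $P_{t_k}(z)$. Thus, for $z\notin\partial R_k\cup\{t_k\}$,
\begin{equation}\label{residue}
\frac1{2\pi i}\int_{\partial R_k}\frac{G(w)}{z-w}\,\dw=
\begin{cases}
P_{t_k}(z)&\text{if }z\notin R_k,\\
P_{t_k}(z)-G(z)&\text{if }z\in R_k.
\end{cases}
\end{equation}

Let $M>0$. All but finitely many $R_k$ lie in the region $|w|\geq2M+1$, where $|z-w|\geq(1+|w|)/2$ for $|z|\leq M$. For these $k$,
$$
\sup_{|z|\leq M}|P_{t_k}(z)|\leq\frac1\pi\int_{\partial R_k}g(w)\,|\dw|.
$$
Each $B^nP_t$ is entire, so \eqref{total} shows that $\sum_tB^nP_t$ converges absolutely and uniformly on compact sets to an entire function.

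\smallskip

\noindent{\it Step 3. The sum of the series.} Fix $z$ in the interval $(t_0,t_0+r)$, which lies in the interior of $R_0$ for every $Y\geq r$. Sum \eqref{residue} over $k$. By \eqref{total} the integrals may be rearranged, and those over the vertical sides cancel. We are left with
$$
\sum_{t\in\Tau}P_t(z)-G(z)=\frac1{2\pi i}\bigg(\int_{\R-iY}-\int_{\R+iY}\bigg)\frac{G(w)}{z-w}\,\dw.
$$
On these two lines $|z-w|\geq r$, and hence $1+|w|\ll_z|z-w|$. The modulus of the right side is thus $\ll_z I(Y)+I(-Y)$, which tends to $0$ as $Y\to\infty$ by \eqref{lines}. The left side does not depend on $Y$, so it vanishes. The entire functions $F$ and $\sum_tB^nP_t$ therefore agree on an interval, and hence everywhere. \qed

\subsection{Proof of Theorem \ref{main}}
Replacing $E$ by $e^{i\alpha}E$, we may assume that $\alpha=0$. By Lemma \ref{separation}, $E$ has no real zeros and $\Tau$ is separated. Since $AB\notin\H(E^2)$, \eqref{mult} shows that $B\notin\H(E)$. So Theorem \ref{general} applies with $n=2$. Near $t\in\Tau$ we have
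$$
B(z)^2=B'(t)^2(z-t)^2\bigg\{1+\frac{B''(t)}{B'(t)}(z-t)+\cdots\bigg\},
$$
and therefore
$$
P_t(z)=\frac{F(t)}{B'(t)^2(z-t)^2}+\frac{F'(t)B'(t)-F(t)B''(t)}{B'(t)^3(z-t)}.
$$
This gives \eqref{formula}. \qed

\section{Application to Sampling}\label{app}

\begin{proof}[Proof of Corollary \ref{cor}]
Again let $\alpha=0$. By Lemma \ref{separation} we have $\p'\simeq1$ on $\Tau$, so $B'(t)^4\simeq|E(t)|^4\simeq K_2(t,t)$ there. Since $E^2=A^2-B^2-2iAB$, fact (II) for $E^2$ shows that the kernels $K_2(t,\cdot)$, $t\in\Tau$, are orthogonal. Bessel's inequality gives
\begin{equation}\label{bessel}
N(H):=\bigg(\sum_{t\in\Tau}\frac{|H(t)|^2}{B'(t)^4}\bigg)^{1/2}\ll\|H\|_{E^2}\qquad(H\in\H(E^2)).
\end{equation}
As differentiation is bounded, $N(F)+N(F')\ll\|F\|_{E^2}$. It remains to prove the reverse inequality and convergence in norm. Write $P_t(z)=a_t(z-t)^{-2}+b_t(z-t)^{-1}$, so that $\|a\|_{\ell^2}=N(F)$.

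\smallskip

For $x\in\R$ and $t\in\Tau$ we have $|B(x)/E(x)|=|\sin(\p(x)-\p(t))|\ll\min\{1,|x-t|\}$. Hence the functions $U_t(z)=B(z)^2/(z-t)^2$, which lie in $\H(E^2)$, satisfy $|U_t(x)/E(x)^2|\ll h(x-t)$ with $h(x)=1/(1+x^2)$. By separation $\sum_th(x-t)\ll1$, so the Cauchy-Schwarz inequality gives, for every finite $J\subset\Tau$,
$$
\bigg\|\sum_{t\in J}a_tU_t\bigg\|_{E^2}^2\ll\int_\R\sum_{t\in J}|a_t|^2h(x-t)\,\dx=\pi\sum_{t\in J}|a_t|^2.
$$
Thus $S=\sum_ta_tU_t$ converges in norm, and $\|S\|_{E^2}\ll N(F)$.

\smallskip

By Theorem \ref{main}, locally uniformly in $\C$,
\begin{equation}\label{rest}
F(z)-S(z)=\sum_{t\in\Tau}b_t\frac{B(z)^2}{z-t}.
\end{equation}
Differentiating, we get $b_t=(F'(t)-S'(t))/B'(t)^2$. Then \eqref{bessel} applied to $S'$ gives $\|b\|_{\ell^2}\ll N(F')+N(F)$. The functions $B(z)/(z-t)$ are orthogonal in $\H(E)$ and have bounded norms by \eqref{node}. So, by \eqref{mult}, the series \eqref{rest} converges in $\H(E^2)$ and $\|F-S\|_{E^2}\ll\|b\|_{\ell^2}$. Adding the two series, we find that \eqref{formula} converges in norm and that $\|F\|_{E^2}\ll N(F)+N(F')$.
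\end{proof}

\end{document}
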